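\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title[The mixed moment of quadratic twists]{The mixed moment of quadratic twists for almost all modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F66, 11F67, 11N35}
\keywords{quadratic twists, mixed moments, large sieve}

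\begin{document}

\begin{abstract}
Let $f$ be a Hecke cusp form for $SL(2,\mathbb Z)$, and let $g$ run over the other Hecke cusp forms of weight at most $K$, all weights being divisible by $4$. For the moment $\cM(f,g;X)$ of $L(\frac12,f\otimes\chi_{8d})L(\frac12,g\otimes\chi_{8d})$ over $d\asymp X$, and its conjectured main term $c(f,g)X$, we prove that
$$
\sum_g\bigl|\cM(f,g;X)-c(f,g)X\bigr|^2\ll_{f,\varepsilon}K^{1+\varepsilon}X^2
$$
uniformly for all $X$ beyond a fixed power of $K$. The number of forms $g$ is of order $K^2$.
\end{abstract}

\maketitle

\section{Introduction}

For a Hecke cusp form $f$ for $SL(2,\mathbb Z)$, with normalised eigenvalues $\lambda_f(n)$, and an odd square-free integer $d>0$, the twist of $f$ by the character $\chi_{8d}=\leg{8d}{\cdot}$ has the $L$-series
$$
L(s,f\otimes\chi_{8d})=\sum_{n=1}^\infty\frac{\lambda_f(n)\chi_{8d}(n)}{n^s},\qquad \Re s>1 .
$$
When the weight is divisible by $4$, all these twists have root number $+1$. Let $\cH(K)$ be the set of Hecke cusp forms whose weight is divisible by $4$ and at most $K$, so that $|\cH(K)|\sim K^2/96$. Fix a smooth function $\Phi\geq0$, supported in $[1,2]$ and not identically zero, with Mellin transform $\tilde\Phi$. For two distinct forms $f,g\in\cH(K)$ we study the mixed moment
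$$
\cM(f,g;X)=\sumstar_{d\ \mathrm{odd}}L(\tfrac12,f\otimes\chi_{8d})\,L(\tfrac12,g\otimes\chi_{8d})\,\Phi\left(\frac dX\right),
$$
where the $\star$ restricts the sum to square-free integers. The recipe of \cite{CFKRS} predicts that
\begin{equation}\label{conj}
\cM(f,g;X)\sim c(f,g)X,\qquad c(f,g)=\frac{16}{\pi^2}\,\tilde\Phi(1)\,Z(0,0)>0,
\end{equation}
where $Z$ is the analytic continuation of
$$
Z(u_1,u_2)=\mathop{\sum\sum}_{mn\ \text{an odd square}}\frac{\lambda_f(m)\lambda_g(n)}{m^{1/2+u_1}n^{1/2+u_2}}\prod_{p\mid mn}\frac p{p+1}.
$$
Soundararajan and Young \cite{SY} raised the problem of finding an asymptotic formula, or even a lower bound, for this moment. The difficulty is that the main term carries no logarithm, so it is no larger than the natural bound for the terms at the very end of the approximate functional equations. We shall show that these terms are small for almost all $g$, no matter how large $X$ is.

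\begin{theorem}\label{mthm}
There is an absolute constant $A$ such that, for any $f\in\cH(K)$ of weight $\kappa$ and any $X\geq K^A$, we have
$$
\sum_{\substack{g\in\cH(K)\\ g\neq f}}\bigl|\cM(f,g;X)-c(f,g)X\bigr|^2\ll_{\Phi,\varepsilon}\kappa K^{1+\varepsilon}X^2 .
$$
\end{theorem}

\begin{corollary}\label{cor1}
Fix $f$ and $0<\delta<1/2$, and let $X\geq K^A$. Then
$$
\cM(f,g;X)=c(f,g)X\bigl(1+O(K^{-\delta})\bigr)
$$
for all but $O(K^{1+2\delta+\varepsilon})$ forms $g\in\cH(K)$.
\end{corollary}

Here the exceptional set may vary with $X$. But as there is no upper restriction on $X$, we can keep the forms fixed and let $X$ tend to infinity.

\begin{corollary}\label{cor2}
Fix $f$ and $0<\eta<1$. For all but $O(K^{1+\varepsilon})$ forms $g\in\cH(K)$, the set of $X$ for which
$$
\bigl|\cM(f,g;X)-c(f,g)X\bigr|\leq\eta\,c(f,g)X
$$
has upper logarithmic density at least $1-\eta$. In particular these forms satisfy
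$$
\limsup_{X\to\infty}\frac{\cM(f,g;X)}{X}>0.
$$
\end{corollary}

These results fall short of \eqref{conj} for a prescribed pair of forms, which remains open. Our saving is a power of $K$, and it does not improve as $X$ grows.

For $f=g$ the main term has size $X\log X$. It was obtained under the Generalized Riemann Hypothesis in \cite{SY}, and unconditionally by Li \cite{Li}. Recently Wei and Zhai \cite{WZ} reduced the error term in Li's formula to $O(X)$ and gave an upper bound for the mixed moment. They also gave lower bounds in the case of elliptic curves, assuming conjectures of Goldfeld or Sarnak. If the central values are replaced by derivatives the main term again acquires logarithms (see \cite{Pe}). For the related question of simultaneous non-vanishing see \cite{Mu} and \cite{Gol}. We are not aware of an earlier proof that the mixed moment of a fixed pair of forms attains the order of magnitude $X$.

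For the shorter terms we follow the Poisson summation argument of \cite{SY} and \cite{Li}, keeping track of the weights. The new step concerns the longest terms, where Poisson summation returns a sum of the same shape. Their contribution is essentially
$$
\sum_{n\asymp XK}\frac{\lambda_g(n)}{\sqrt n}\,\beta(n),
$$
with a sequence $\beta$ which depends on $f$ and $X$ but not on $g$. All we can say about $\beta$ is how large its norm is. But for large $X$ the sequences $\lambda_g$ are nearly orthogonal, and a single vector can correlate with only a few of them. Since $K$ may stay bounded, this observation is useless if we lose any unbounded function of $X$. So in place of Heath-Brown's quadratic large sieve \cite{HB} we need its recent $\varepsilon$-free form on dyadic intervals \cite{QLS}. We include a short proof of that inequality.

\section{The set-up}

\begin{remark}[Notation]
Throughout, $f\neq g$ are forms in $\cH(K)$, and $h$ is any form in $\cH(K)$. Implied constants depend at most on $\Phi$ and $\varepsilon$. The letter $C$ stands for an absolute constant, and both $C$ and $\varepsilon$ may change from line to line. We write $n\sim N$ for $N<n\leq2N$, and $\|\cdot\|$ for the $\ell^2$-norm. Deligne's bound is used without comment.
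\end{remark}

\subsection{Slicing the central values}
For a square-free integer $D$ of either sign let $\psi_D$ be the primitive character attached to $\mathbb Q(\sqrt D)$. Its conductor $q_D$ is $|D|$ or $4|D|$. We have $\psi_D(n)=\leg Dn$ for odd $n>0$, and $\psi_{2d}=\chi_{8d}$. For $h$ of weight $k$ put
$$
L_h(u;D)=L(\tfrac12+u,h\otimes\psi_D),\qquad \gamma_h(u)=(2\pi)^{-u}\frac{\Gamma(k/2+u)}{\Gamma(k/2)} .
$$
Then $\gamma_h(u)\ll k^{\Re u}$ for $|\Re u|\leq4$. The function $L_h$ is entire, and
\begin{equation}\label{fe}
q_D^{u}\,\gamma_h(u)L_h(u;D)=\sgn(D)\,q_D^{-u}\,\gamma_h(-u)L_h(-u;D).
\end{equation}
Define
$$
B_h(d;v)=\frac1{2\pi i}\int_{(2)}(8d)^u\gamma_h(u)L_h(u;2d)\,e^{u^2-uv}\,\d u ,
$$
which is a smooth sum over $n\asymp dke^{-v}$. Integrating over $v$ and using \eqref{fe} we get $L(\frac12,h\otimes\chi_{8d})=2\int_0^\infty B_h(d;v)\,\d v$. Hence
\begin{equation}\label{slice}
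\cM(f,g;X)=4\int_0^\infty\!\!\int_0^\infty I_g(v,w)\,\d v\,\d w,
\end{equation}
where
$$
I_g(v,w)=\sumstar_{d\ \mathrm{odd}}\Phi\left(\frac dX\right)B_f(d;v)B_g(d;w).
$$

\subsection{The edge of the critical strip}
All our Euler products will be compared with
$$
\cL(u_1,u_2)=L(1+2u_1,\sym^2f)\,L(1+2u_2,\sym^2g)\,L(1+u_1+u_2,f\times g).
$$
This is entire because $f\neq g$. By convexity it is $O((K+|u_1|+|u_2|)^C)$ for $\Re u_j\geq-1$. We also have
\begin{equation}\label{lower}
\cL(u_1,u_2)^{-1}\ll(K+|u_1|+|u_2|)^C\qquad\text{for }\Re u_1,\Re u_2\geq0 .
\end{equation}
Indeed, by a theorem of Brumley \cite{Br}, each of the three $L$-functions is bounded below on the line $\Re s=1$ by a negative power of $K+|s|$. The mean value theorem extends this to $1\leq\Re s\leq1+(K+|s|)^{-C}$, and further to the right we use the Euler product.

For a prime $p$ set
$$
\rho_b=\rho_b(u_1,u_2)=\sum_{i+j=b}\lambda_f(p^i)\lambda_g(p^j)\,p^{-iu_1-ju_2}.
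$$
In the region $\Re u_1,\Re u_2\geq-1/20$ we have $|\rho_b|\leq(b+1)^3p^{b/20}$, and the Euler factor of $\cL$ at $p$ is
\begin{equation}\label{Lp}
\cL_p=1+\frac{\rho_2}{p}+O(p^{-9/5}).
\end{equation}
For odd $p$ the Euler factor of $Z$ is $1+\frac p{p+1}\sum_{b\geq1}\rho_{2b}p^{-b}$, which has the same shape. So $Z/\cL$ is holomorphic and bounded in this region. At the origin that Euler factor equals
$$
\frac1{p+1}+\frac p{2(p+1)}\sum_\pm\prod_{h=f,g}\left(1\pm\frac{\lambda_h(p)}{\sqrt p}+\frac1p\right)^{-1}\geq\frac1{p+1},
$$
so $c(f,g)\asymp\cL(0,0)$. Forms of level one are not dihedral, and distinct ones are not twists of each other. Hence the three $L$-functions in $\cL$ have the standard zero-free region near $s=1$ with no exceptional zero (see \cite{HL}, \cite{RW} and Chapter~5 of \cite{IK}). This gives
\begin{equation}\label{c-lower}
c(f,g)\gg K^{-\varepsilon},
\end{equation}
which is needed only for the corollaries.

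\subsection{Sketch of proof}
Up to powers of $K$, the sum $I_g(v,w)$ is of the form
$$
\sumstar_{d\sim X}\;\sum_{m\sim M}\;\sum_{n\sim N}\frac{\lambda_f(m)\lambda_g(n)}{\sqrt{mn}}\chi_{8d}(mn),\qquad M\asymp Xe^{-v},\quad N\asymp Xe^{-w}.
$$
Poisson summation in $d$ evaluates it with an error $K^CXe^{-(v+w)/5}$. This is integrable, and it disposes of the range $v+w\geq C\log K$, which contains the main term.

In the remaining range take $f$ fixed and $v=w=0$, so that $n$ has size $XK$. Let $\beta(n)$ be the sum over $d$ and $m$. Two applications of the quadratic large sieve give $\|\beta\|^2\ll XK\cdot X$. For a single $g$, Cauchy's inequality yields about $K^{1/2}X$, which exceeds the main term. But the vectors $(\lambda_g(n)/\sqrt n)_{n\sim XK}$ are nearly orthogonal, of norm about $1$. So the same quantity $\|\beta\|^2$ also bounds $\sum_g|I_g|^2$, and on average we save the factor $|\cH(K)|^{1/2}\asymp K$.

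\section{Large sieve inequalities}

\subsection{Quadratic characters}
The next lemma is the dyadic large sieve of \cite{QLS}. The polynomial $P$ in our proof is a correction factor of the kind used in the theory of double Dirichlet series (see \cite{BFH}).

\begin{Lemma}\label{lem:qls}
Let $M,N>0$ and let $(a_n)$ be supported on odd square-free $n\sim N$. Then
$$
\sumstar_{m\sim M}\Bigl|\sum_na_n\leg mn\Bigr|^2\ll(M+N)\|a\|^2 .
$$
\end{Lemma}

\begin{proof}
After splitting the sum into $O(1)$ parts and adjusting $N$, we may assume that all $n$ lie in one class modulo $4$, and that $n=Ne^{2\theta_n}$ with $0\leq\theta_n\leq\theta$. Here $\theta>0$ is a small absolute constant. For two such integers $n,n'$ let $r=(n,n')$. The Jacobi symbol $\chi$ to the modulus $nn'/r^2$ is primitive and even. Put
$$
P(s)=\prod_{p\mid r}\bigl(1-\chi(p)p^{-s}+p^{1-2s}\bigr),\qquad
\Lambda(s)=\left(\frac{nn'}\pi\right)^{s/2}\Gamma\left(\frac s2\right)L(s,\chi)P(s).
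$$
Then $\Lambda(s)=\Lambda(1-s)$. This function is entire unless $n=n'$, in which case it has simple poles at $1$ and $0$ with residues $n$ and $-n$.

For a prime $p$ define
$$
(\varphi_1(n),\varphi_2(n),\varphi_3(n))=
\begin{cases}
\left(\leg pn,\;-(p+1)^{-1/2},\;0\right)&\text{if }p\nmid n,\\[4pt]
\left(0,\;p\,(p+1)^{-1/2},\;\sqrt p\leg p{n/p}\right)&\text{if }p\mid n.
\end{cases}
$$
Let $x=p^{-s}$. The Euler factor of $L(s,\chi)P(s)/\zeta(2s)$ is $1+\chi(p)x$, or $1-x^2$, or $1+(p-1)x^2+p\chi(p)x^3$, according as $p$ divides none, one or both of $n,n'$. In each case it equals
$$
1-\frac{x^2}{p+1}+\sum_{j=1}^3\varphi_j(n)\varphi_j(n')x^j .
$$
Since $(1-x^2/(p+1))/(1-x^2/p)$ has non-negative Taylor coefficients, we obtain
$$
\frac{\zeta(2s+1)}{\zeta(2s)}L(s,\chi)P(s)=\sum_{m=1}^\infty\frac{Q_m(n,n')}{m^s},\qquad\Re s>1,
$$
where every matrix $Q_m$ is positive semi-definite. For square-free $m$ we have $Q_m(n,n')=\leg mn\leg m{n'}$.

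Now let $H(s)=s\,\zeta(2s+1)\pi^{-s}\Gamma(s+1)$ and
$$
G(s)=\frac{(2s-1)H(s)H(1-s)}{\cos(\pi(s-\frac12)/3)} .
$$
In the strip $-1<\Re s<2$ this is holomorphic and decays exponentially, and $G(1-s)=-G(s)$. With $\xi(s)=(s-1)\pi^{-s/2}\Gamma(1+s/2)\zeta(s)$ we have
$$
\pi^{-s/2}\Gamma\left(\frac s2\right)\frac{\zeta(2s)G(s)}{\zeta(2s+1)}
=\pi^{\frac{1-s}2}\Gamma\left(1+\frac s2\right)\cdot\xi(2s)\cdot\xi(3-2s)\cdot\frac{\Gamma(2-s)}{\Gamma(\frac52-s)}\cdot\frac1{\cos(\pi(s-\frac12)/3)} .
$$
In the strip, each of the five factors is of the form $\int_{\mathbb R}\phi(t)e^{st}\,\d t$ with $\phi\geq0$. For the gamma factors this follows from Euler's integrals. For $\xi$ it follows from Riemann's formula, with
$$
\phi(t)=\sum_{n\geq1}\bigl(4\pi^2n^4e^{4t}-6\pi n^2e^{2t}\bigr)e^{-\pi n^2e^{2t}}=e^{-t}\phi(-t),
$$
all terms of the series being positive for $t\geq0$. For the last factor $\phi$ is a positive multiple of $e^{-t/2}/\cosh(3t/2)$. So the product is $\int W(t)e^{st}\,\d t$, where $W$ is the convolution of these five functions. It is positive and $O(e^{-3t/2})$, and it inherits from the last function an analytic continuation with $W(t+z)\ll W(t)$ for real $t$ and complex $|z|\leq1/2$.

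Put $y=M/N$ and $W_y(t)=W(t-\log y)+yW(t+\log y)$. We integrate $\Lambda(s)G(s)(y^s+y^{1-s})$ over the line $\Re s=3/2$ and move to $\Re s=-1/2$. The integrand changes sign under $s\mapsto1-s$, so
\begin{equation}\label{frame}
\sum_{m=1}^\infty Q_m(n,n')\,W_y\left(\log\frac mN-\theta_n-\theta_{n'}\right)=G(1)(1+y)\,n\,\mathbf 1_{n=n'} .
\end{equation}
Let $\Delta$ be the norm of the positive semi-definite matrix $\sum_mW_y(\log\frac mN)Q_m$. Expand the weight in \eqref{frame} in powers of $\theta_n$ and $\theta_{n'}$. The coefficient of $\theta_n^i\theta_{n'}^j$ is $O(4^{i+j}W_y(\log\frac mN))$. So Cauchy's inequality gives
$$
\Delta\ll(1+y)N+\Delta\sum_{i+j\geq1}(4\theta)^{i+j}.
$$
For small enough $\theta$ we conclude that $\Delta\ll M+N$. This suffices, since $W_y(\log\frac mN)\gg1$ for $m\sim M$.
\end{proof}

\subsection{Hecke eigenvalues}
Let $\flat$ restrict a sum to square-free integers coprime to $30$. We set
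$$
A_h(D;y)=\frac16\sumflat_n\frac{\lambda_h(n)\psi_D(n)}{\sqrt n}\,e^{-3|y-\log n|}.
$$

\begin{Lemma}\label{lem:A}
For $U>0$, $y\in\mathbb R$ and $r\in\mathbb N$ we have
\begin{equation}\label{A1}
\sumstar_{\substack{|D|\sim U\\ r\mid D}}|A_h(D;y)|^2\ll K\left(\frac Ur+e^y\right).
\end{equation}
If $e^y\geq K^{12}$ and $(b_d)$ is supported on odd square-free $d\sim X$, then
\begin{equation}\label{A2}
\sum_{h\in\cH(K)}\Bigl|\sum_db_dA_h(2d;y)\Bigr|^2\ll K^\varepsilon(X+e^y)\|b\|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
We use the Rankin--Selberg method and duality, as in \cite{DK}. For $h,h'\in\cH(K)$ the series $\sum^\flat\lambda_h(n)\lambda_{h'}(n)n^{-s}$ is $L(s,h\times h')$ times an Euler product which is holomorphic and bounded for $\Re s\geq3/4$. Let $V\geq0$ be a fixed smooth function, compactly supported in $(0,\infty)$ and equal to $1$ on $[1,2]$. The convexity bound and the estimate $L(1,\sym^2h)\ll K^\varepsilon$ give, for $N\geq1/2$,
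$$
\sumflat_n\lambda_h(n)\lambda_{h'}(n)V\left(\frac nN\right)\ll\mathbf 1_{h=h'}K^\varepsilon N+KN^{3/4}.
$$
In particular $\sum^\flat_{n\sim N}\lambda_h(n)^2\ll KN$. Write $D=\pm rm$, split $A_h$ into dyadic blocks, and apply Lemma~\ref{lem:qls} and Minkowski's inequality. This proves \eqref{A1}.

By duality the same estimate shows that, for any $\beta$,
$$
\sum_{h\in\cH(K)}\Bigl|\sumflat_{n\sim N}\frac{\lambda_h(n)}{\sqrt n}\beta(n)\Bigr|^2\ll\bigl(K^\varepsilon+K^3N^{-1/4}\bigr)\sumflat_{n\sim N}|\beta(n)|^2 .
$$
The dual form of Lemma~\ref{lem:qls} gives $\sum^\flat_{n\sim N}|\sum_db_d\chi_{8d}(n)|^2\ll(X+N)\|b\|^2$. So the square root of the left hand side of \eqref{A2} is
$$
\ll\|b\|\sum_{N\ \mathrm{dyadic}}\bigl(K^\varepsilon+K^3N^{-1/4}\bigr)^{1/2}(X+N)^{1/2}e^{-3|y-\log N|},
$$
and \eqref{A2} follows because $e^{y}\geq K^{12}$.
\end{proof}

\section{Mean values}

\subsection{Restoring the square factors}
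For $\Re u>1/2$ write
$$
L_h(u;D)=E_h(u;D)\sumflat_n\frac{\lambda_h(n)\psi_D(n)}{n^{1/2+u}},\qquad
E_h(u;D)=\sum_{\ell=1}^\infty\frac{e_h(\ell)\psi_D(\ell)}{\ell^{1/2+u}} .
$$
The function $e_h$ is multiplicative and independent of $D$. It agrees with $\lambda_h$ on powers of $2$, $3$ and $5$. For $p\geq7$ we have
$$
\sum_{j\geq0}e_h(p^j)x^j=\frac1{(1-\lambda_h(p)x+x^2)(1+\lambda_h(p)x)}=1+\lambda_h(p^2)x^2+\cdots,
$$
and $|e_h(p^j)|\leq2^{j+2}$. Thus $e^*(\ell)=\sup_h|e_h(\ell)|$ satisfies
\begin{equation}\label{estar}
\sum_{\ell}e^*(\ell)\,\ell^{-1/2-\varepsilon}\ll1 .
\end{equation}
Comparing Euler factors, and noting that $7^{5/12}>2$, we also get
\begin{equation}\label{E}
E_h(u;D)=L(1+2u,\sym^2h)\prod_{\substack{p\mid D\\ p\geq7}}\left(1-\frac{\lambda_h(p^2)}{p^{1+2u}}\right)E_h^0(u;D),
\end{equation}
where $E^0_h$ is holomorphic and uniformly bounded for $\Re u\geq-1/12$.

\begin{Lemma}\label{lem:conv}
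For each $D$ let $F_D(u)$ be holomorphic, and bounded by $(1+|u|)^{-6}$, in the strip $-1/12\leq\Re u\leq2$. Put
$$
k_{h,D}(x)=\frac1{2\pi i}\int_{(2)}E_h(u;D)F_D(u)(9-u^2)e^{ux}\,\d u .
$$
Then for every real $y$
\begin{equation}\label{conv}
\frac1{2\pi i}\int_{(2)}L_h(u;D)F_D(u)e^{uy}\,\d u=\int_{\mathbb R}A_h(D;y-x)\,k_{h,D}(x)\,\d x,
\end{equation}
and
\begin{equation}\label{conv-bd}
\sumstar_{|D|\sim U}\left(\int_{\mathbb R}\bigl|A_h(D;y-x)\,k_{h,D}(x)\bigr|\,(1+e^{x/24})\,\d x\right)^2\ll K^3(U+e^y).
\end{equation}
\end{Lemma}

\begin{proof}
The identity \eqref{conv} follows from Fubini's theorem, because on the line $\Re u=2$ we have $\frac16\int e^{-3|x|}e^{ux}\,\d x=(9-u^2)^{-1}$. Next insert \eqref{E} in the definition of $k_{h,D}$ and expand the product over $p\mid D$. In the strip we have $L(1+2u,\sym^2h)\ll K(1+|u|)$. Estimating each term on the line $\Re u=2$ or on the line $\Re u=-1/12$ we get
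$$
k_{h,D}(x)\ll K\sum_{r\mid D}\frac{\tau_3(r)}r\,\varpi(x-2\log r),\qquad\varpi(z)=\min\{e^{2z},e^{-z/12}\}.
$$
Put $x=z+2\log r$. By \eqref{A1} and Minkowski's inequality, the square root of the left hand side of \eqref{conv-bd} is
$$
\ll K^{3/2}\sum_{r=1}^\infty\frac{\tau_3(r)}{r^{11/12}}\int_{\mathbb R}\varpi(z)(1+e^{z/24})\left(\frac{U^{1/2}}{r^{1/2}}+\frac{e^{(y-z)/2}}r\right)\d z .
$$
Both the sum and the integral converge.
\end{proof}

\subsection{A bound independent of the lengths}
The following is a version of Proposition~3.2 of \cite{Li} with polynomial dependence on the weights.

\begin{Lemma}\label{lem:mean}
For each $D$ let $F_D$ be a smooth function on $\mathbb R^2$ such that
$$
|\partial_1^i\partial_2^jF_D(t_1,t_2)|\leq(1+|t_1|+|t_2|)^{-30},\qquad0\leq i,j\leq2 .
$$
Then, uniformly in $M,N,U>0$,
$$
\sumstar_{|D|\sim U}\Bigl|\iint_{\mathbb R^2}L_f(it_1;D)L_g(it_2;D)M^{it_1}N^{it_2}F_D(t_1,t_2)\,\d t_1\d t_2\Bigr|\ll K^CU .
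$$
\end{Lemma}

\begin{proof}
Let
$$
P_h(D;y)=\frac1{2\pi i}\int_{(0)}L_h(u;D)(9-u^2)^{-6}e^{uy}\,\d u .
$$
We claim that for all $y$
\begin{equation}\label{P}
\sumstar_{|D|\sim U}|P_h(D;y)|^2\ll K^CU .
\end{equation}
If $e^y\leq U$ this follows from Lemma~\ref{lem:conv}. Otherwise we replace $u$ by $-u$ and use \eqref{fe}. This turns $\sgn(D)P_h(D;y)$ into the left hand side of \eqref{conv}, with $2\log U-y$ in place of $y$ and with the test function
$$
\left(\frac{q_D}U\right)^{2u}\frac{\gamma_h(u)}{\gamma_h(-u)}(9-u^2)^{-6}\ll K^4(1+|u|)^{-8}.
$$
So Lemma~\ref{lem:conv} applies again, and \eqref{P} holds.

By Fourier inversion and integration by parts,
$$
(9+t_1^2)^6(9+t_2^2)^6F_D(t_1,t_2)=\iint\phi_D(x_1,x_2)e^{-i(t_1x_1+t_2x_2)}\,\d x_1\d x_2,
$$
where $\phi_D\ll(1+x_1^2)^{-1}(1+x_2^2)^{-1}$ uniformly in $D$. Hence the double integral in the lemma is
$$
\ll\iint\frac{|P_f(D;\log M-x_1)\,P_g(D;\log N-x_2)|}{(1+x_1^2)(1+x_2^2)}\,\d x_1\d x_2 .
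$$
It remains to apply Cauchy's inequality and \eqref{P}.
\end{proof}

\section{Poisson summation}

In this section $v,w\geq0$, $M=8Xe^{-v}$ and $N=8Xe^{-w}$. We write
$$
\Upsilon(u_1,u_2)=\gamma_f(u_1)\gamma_g(u_2)e^{u_1^2+u_2^2}
$$
and
\begin{equation}\label{I0}
I_g^0(v,w)=\frac{4X}{\pi^2}\frac1{(2\pi i)^2}\int_{(2)}\!\int_{(2)}\tilde\Phi(1+u_1+u_2)\Upsilon(u_1,u_2)Z(u_1,u_2)M^{u_1}N^{u_2}\,\d u_1\d u_2 .
\end{equation}

\begin{Lemma}\label{lem:poisson}
We have $I_g(v,w)=I^0_g(v,w)+O\bigl(K^CXe^{-(v+w)/5}\bigr)$.
\end{Lemma}

The proof takes up the rest of the section.

\subsection{Sifting out the squares}
Let $\omega_h(x)=\frac1{2\pi i}\int_{(2)}\gamma_h(u)e^{u^2}x^{-u}\,\d u$ and
$$
\Phi_{m,n}(x)=\Phi(x)\,\omega_f\left(\frac m{Mx}\right)\omega_g\left(\frac n{Nx}\right).
$$
For any odd $d>0$ put
$$
T(d)=\mathop{\sum\sum}_{m,n\ \mathrm{odd}}\frac{\lambda_f(m)\lambda_g(n)}{\sqrt{mn}}\leg{8d}{mn}\Phi_{m,n}\left(\frac dX\right).
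$$
Then
$$
I_g(v,w)=\sum_{a\ \mathrm{odd}}\mu(a)S_a,\qquad S_a=\sum_{d\ \mathrm{odd}}T(a^2d).
$$
Let $Y=e^{(v+w)/4}\geq1$. The terms with $a>Y$ contribute at most
$$
\sum_{\substack{c>Y\\ c\ \mathrm{odd}}}\tau(c)\sumstar_{d\ \mathrm{odd}}|T(c^2d)| .
$$
Here $T(c^2d)$ is a double integral as in Lemma~\ref{lem:mean}, with $D=2d\sim2X/c^2$. The test function is
$$
\frac1{4\pi^2}\Phi\left(\frac{c^2d}X\right)\left(\frac{c^2d}X\right)^{it_1+it_2}\Upsilon(it_1,it_2)
$$
times the reciprocals of the Euler factors of $L_f(it_1;D)L_g(it_2;D)$ at the primes dividing $c$. It satisfies the hypothesis of the lemma up to a factor $O(K^Cc^\varepsilon)$. Hence the terms with $a>Y$ contribute
\begin{equation}\label{tail}
\ll K^CX\sum_{c>Y}c^{-2+\varepsilon}\ll K^CXY^{-1+\varepsilon}.
\end{equation}

For $a\leq Y$ we use the Poisson summation formula in the form of Lemma~2.6 of \cite{So}. It gives
\begin{equation}\label{Sa}
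S_a=\frac X{2a^2}\sum_{\ell\in\mathbb Z}(-1)^\ell\mathop{\sum\sum}_{(mn,2a)=1}\frac{\lambda_f(m)\lambda_g(n)G_\ell(mn)}{(mn)^{3/2}}\,\check\Phi_{m,n}\left(\frac{\ell X}{2a^2mn}\right),
\end{equation}
where $\check F(y)=\int(\cos+\sin)(2\pi xy)F(x)\,\d x$. By Lemma~2.3 of \cite{So}, the Gauss sum $G_\ell$ is multiplicative. If $p^\nu\,\|\,\ell$ (with $\nu=\infty$ for $\ell=0$), then
\begin{equation}\label{gauss}
G_\ell(p^b)=\begin{cases}
\varphi(p^b)&\text{if $b\leq\nu$ is even},\\
-p^\nu&\text{if $b=\nu+1$ is even},\\
\leg{\ell p^{-\nu}}pp^{\nu+1/2}&\text{if $b=\nu+1$ is odd},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{The zero frequency}
The term $\ell=0$ in \eqref{Sa} is
$$
\frac X{2a^2}\frac1{(2\pi i)^2}\int_{(2)}\!\int_{(2)}\tilde\Phi(1+u_1+u_2)\Upsilon(u_1,u_2)Z_a(u_1,u_2)M^{u_1}N^{u_2}\,\d u_1\d u_2,
$$
where
$$
Z_a(u_1,u_2)=\mathop{\sum\sum}_{\substack{(mn,2a)=1\\ mn\ \text{a square}}}\frac{\lambda_f(m)\lambda_g(n)}{m^{1/2+u_1}n^{1/2+u_2}}\frac{\varphi(mn)}{mn}.
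$$
By \eqref{Lp}, the ratio $Z_a/\cL$ is holomorphic and $O(a^\varepsilon)$ for $\Re u_j\geq-1/20$. Moving both lines to $\Re u_j=0$ we see that the term is $O(K^CXa^{-2+\varepsilon})$. So we may extend its sum over $a\leq Y$ to all odd $a$, with an error as in \eqref{tail}. Since
$$
\frac{\varphi(mn)}{2mn}\sum_{(a,2mn)=1}\frac{\mu(a)}{a^2}=\frac4{\pi^2}\prod_{p\mid mn}\frac p{p+1},
$$
the complete sum is exactly $I^0_g(v,w)$.

\subsection{The non-zero frequencies}
Let $R_a$ be the contribution of $\ell\neq0$ to \eqref{Sa}. For $F$ smooth and compactly supported in $(0,\infty)$, and $\pm y>0$, we have (see Section~3.3 of \cite{SY})
$$
\check F(y)=\frac1{2\pi i}\int_{(5/4)}\tilde F(1-s)\,\Gamma_\pm(s)\,(2\pi|y|)^{-s}\,\d s,\qquad
\Gamma_\pm(s)=\Gamma(s)(\cos\pm\sin)\left(\frac{\pi s}2\right).
$$
Write $\ell=Dj^2$ with $D$ square-free and $j\geq1$. We open $\omega_f$ and $\omega_g$ and substitute $u_i=\alpha_i+s-\frac12$. This gives
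\begin{equation}\label{Ra}
R_a=\frac X{2a^2\sqrt{MN}}\sumstar_D\frac1{2\pi i}\int_{(5/4)}\Gamma_{\sgn D}(s)\left(\frac{a^2MN}{\pi|D|X}\right)^sJ_D(s)\,\d s,
\end{equation}
where
\begin{multline*}
J_D(s)=\frac1{(2\pi i)^2}\int_{(2)}\!\int_{(2)}\tilde\Phi(s+\alpha_1+\alpha_2)\,\Upsilon(\alpha_1+s-\tfrac12,\alpha_2+s-\tfrac12)\\
\times\Theta_D(\alpha_1,\alpha_2,s)\,M^{\alpha_1}N^{\alpha_2}\,\d\alpha_1\d\alpha_2
\end{multline*}
and
$$
\Theta_D(\alpha_1,\alpha_2,s)=\sum_{j=1}^\infty\frac{(-1)^{Dj}}{j^{2s}}\mathop{\sum\sum}_{(mn,2a)=1}\frac{\lambda_f(m)\lambda_g(n)G_{Dj^2}(mn)}{m^{1+\alpha_1}n^{1+\alpha_2}} .
$$
As in Lemma~3.3 of \cite{SY}, we have the factorisation
\begin{equation}\label{Theta}
\Theta_D(\alpha_1,\alpha_2,s)=\frac{L_f(\alpha_1;D)L_g(\alpha_2;D)}{\cL(\alpha_1,\alpha_2)}\,\Theta^0_D(\alpha_1,\alpha_2,s),
\end{equation}
where $\Theta^0_D$ is holomorphic and $O(a^\varepsilon)$ for $\Re s\geq3/4$ and $\Re\alpha_i\geq-1/20$.

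To check this, note that $\Theta_D$ is an Euler product by \eqref{gauss}. Let $p\nmid2a$ and $\rho_b=\rho_b(\alpha_1,\alpha_2)$. The terms with $p^i\,\|\,j$ involve only $b\leq2i+2$. So those with $i\geq1$ contribute $O(p^{-13/10})$ to the factor at $p$. Those with $i=0$ give $1+\psi_D(p)\rho_1p^{-1/2}$ if $p\nmid D$, and $1-\rho_2/p$ if $p\mid D$. On the other hand, by \eqref{Lp}, the Euler factor of $L_fL_g/\cL$ is
$$
1+\frac{\psi_D(p)\rho_1}{p^{1/2}}+\frac{(\psi_D(p)^2-1)\rho_2}p+O(p^{-13/10}),
$$
and its reciprocal is bounded. So the factor of $\Theta^0_D$ is $1+O(p^{-13/10})$ for $p\nmid2a$. It is $O(1)$ for $p\mid2a$, and \eqref{Theta} follows.

Put $U_0=a^2MN/X$ and split the sum in \eqref{Ra} into dyadic blocks $|D|\sim U$. In view of \eqref{lower} we can move $\alpha_1$ and $\alpha_2$ to the imaginary axis, say $\alpha_i=it_i$. If $U\leq U_0$ we also move $s$ to the line $\Re s=3/4$. The product of $\tilde\Phi$ and $\Upsilon$ decays rapidly in the three independent linear forms
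$$
\operatorname{Im}s+t_1,\qquad\operatorname{Im}s+t_2,\qquad\operatorname{Im}s+t_1+t_2,
$$
and so do its derivatives. The derivatives of $\Theta^0_D/\cL$ in $t_1,t_2$, of order at most two in each, are $O(a^\varepsilon(K+|t_1|+|t_2|)^C)$ by Cauchy's formula and \eqref{lower}. So Lemma~\ref{lem:mean} gives
$$
\sumstar_{|D|\sim U}|J_D(s)|\ll K^Ca^\varepsilon U(1+|s|)^{-10}.
$$
Since $\Gamma_\pm(s)\ll|s|$ on both lines, we obtain
$$
R_a\ll\frac{K^Ca^\varepsilon X}{a^2\sqrt{MN}}\sum_{U\ \mathrm{dyadic}}U\min\left\{\left(\frac{U_0}U\right)^{3/4},\left(\frac{U_0}U\right)^{5/4}\right\}\ll K^Ca^\varepsilon\sqrt{MN}.
$$
As $\sqrt{MN}=8XY^{-2}$, the sum of this over $a\leq Y$ is again $O(K^CXY^{-1+\varepsilon})$. This proves Lemma~\ref{lem:poisson}.

\section{The critical range}

\subsection{Averaging over the forms}
It remains to treat small $v$ and $w$.

\begin{Lemma}\label{lem:bessel}
Let $v\geq0$ and $Xe^{-v}\geq K^{212}$. For any $(b_d)$ supported on odd square-free $d\sim X$ we have
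$$
\sum_{h\in\cH(K)}\Bigl|\sum_db_dB_h(d;v)\Bigr|^2\ll K^{1+\varepsilon}X\|b\|^2 .
$$
\end{Lemma}

\begin{proof}
We apply Lemma~\ref{lem:conv} with $D=2d$, $y=\log X-v$ and the test function
$$
\left(\frac{8d}X\right)^u\gamma_h(u)e^{u^2}\ll K^2(1+|u|)^{-6}.
$$
This gives
$$
B_h(d;v)=\int_{\mathbb R}A_h(2d;y-x)\,k_{h,2d}(x)\,\d x .
$$
Let $x_0=200\log K$. By \eqref{conv-bd}, the sum over $d$ of the squared modulus of the part $x>x_0$ is $O(K^7e^{-x_0/12}X)=O(K^{-9}X)$ for each $h$. By Cauchy's inequality this part is negligible.

Now let $x\leq x_0$. Choose $\sigma=2$ if $Ke^x\leq1$, and $\sigma=\varepsilon$ otherwise. In view of \eqref{estar} we can write
$$
k_{h,2d}(x)=\frac1{2\pi i}\int_{(\sigma)}\sum_{\ell=1}^\infty\frac{e_h(\ell)\gamma_h(u)}{\ell^{1/2+u}}\cdot\chi_{8d}(\ell)\left(\frac{8d}X\right)^u\cdot(9-u^2)e^{u^2+ux}\,\d u .
$$
The variables $h$ and $d$ are now separated. The first factor is $O(e^*(\ell)\ell^{-1/2-\sigma}K^\sigma)$ uniformly in $h$. The second is bounded and independent of $h$, and we absorb it in $b_d$. Since $e^{y-x}\geq K^{12}$, we may apply \eqref{A2} for each $x$, $u$ and $\ell$. By Minkowski's inequality and \eqref{estar}, the range $x\leq x_0$ contributes
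$$
\ll K^\varepsilon X^{1/2}\|b\|\int_{-\infty}^{x_0}(1+e^{-x/2})\min\{(Ke^x)^2,(Ke^x)^\varepsilon\}\,\d x\ll K^{1/2+\varepsilon}X^{1/2}\|b\|
$$
to the square root of the sum in the lemma.
\end{proof}

\subsection{Conclusion}
Let $V=A_0\log K$, where $A_0$ is a large absolute constant, and let $A$ be large in terms of $A_0$. Assume that $X\geq K^A$. Let $\Omega$ be the triangle $v,w\geq0$, $v+w\leq V$. By Lemma~\ref{lem:poisson}, outside $\Omega$ we may replace $I_g$ by $I_g^0$ in \eqref{slice}, with an error
$$
\ll K^CXe^{-V/6}\ll X/K .
$$
Moving both lines in \eqref{I0} to $\Re u_j=-1/20$ gives $I^0_g(v,w)\ll K^CX(MN)^{-1/20}$. So the integral of $I^0_g$ over $\Omega$ is also $O(X/K)$.

Integrating \eqref{I0} over all $v,w\geq0$ replaces $M^{u_1}N^{u_2}$ by $(8X)^{u_1+u_2}/u_1u_2$. We move $u_2$ to the line $\Re u_2=1/40$ and $u_1$ to $\Re u_1=-1/20$. In the residue at $u_1=0$ we then move $u_2$ to $\Re u_2=-1/20$. This yields
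$$
4\int_0^\infty\!\!\int_0^\infty I^0_g(v,w)\,\d v\,\d w=c(f,g)X+O\bigl(K^CX^{39/40}\bigr).
$$
Altogether we have, for every $g\neq f$,
\begin{equation}\label{reduce}
\cM(f,g;X)-c(f,g)X=4\iint_\Omega I_g(v,w)\,\d v\,\d w+O\left(\frac XK\right).
\end{equation}

Let $(v,w)\in\Omega$, so that $Xe^{-v}$ and $Xe^{-w}$ exceed $K^{212}$. We use Lemma~\ref{lem:bessel} twice. First we take $\kappa$ in place of $K$, keep only the term $h=f$, and choose $b_d=\overline{B_f(d;v)}$. This gives
$$
\sumstar_{\substack{d\sim X\\ d\ \mathrm{odd}}}|B_f(d;v)|^2\ll\kappa^{1+\varepsilon}X .
$$
Then we take $w$ in place of $v$ and $b_d=\Phi(d/X)B_f(d;v)$. This gives
$$
\sum_{g\in\cH(K)}|I_g(v,w)|^2\ll\kappa K^{1+\varepsilon}X^2 .
$$
The area of $\Omega$ is $O(\log^2K)$. So Theorem~\ref{mthm} follows from \eqref{reduce} and Minkowski's inequality.

Corollary~\ref{cor1} is immediate from the theorem and \eqref{c-lower}. For Corollary~\ref{cor2}, let $\mathcal E$ be the set of $g\neq f$ in $\cH(K)$ for which the stated density property fails. For such $g$ the error exceeds $\eta\,c(f,g)X$ on a set of lower logarithmic density at least $\eta$. Therefore
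$$
\eta^3\sum_{g\in\mathcal E}c(f,g)^2\leq\liminf_{T\to\infty}\frac1{\log T}\int_{K^A}^T\sum_{g\in\mathcal E}\left|\frac{\cM(f,g;X)}X-c(f,g)\right|^2\frac{\d X}X\ll\kappa K^{1+\varepsilon},
$$
and \eqref{c-lower} gives $|\mathcal E|\ll\eta^{-3}\kappa K^{1+\varepsilon}$.

\end{document}
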